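\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-recurrence on the Wiener space]{Non-recurrence sets for weakly mixing operators on the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Grivaux: a sequence with $n_{k+1}/n_k\to+\infty$, and more generally a non-Jamison sequence which is non-recurrent for a rotation of the circle, is non-recurrent for some weakly mixing linear dynamical system. The invariant measure is the Wiener measure, and the operator turns a planar Brownian path by a small angle at each rational time. Its powers are estimated by one integration by parts. The same family of operators gives short proofs of Grivaux's theorems on sequences with $n_k\mid n_{k+1}$ and on $r$-Bohr sets.
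\end{abstract}

\maketitle

\section{Introduction}

This paper deals with sets of times at which a weakly mixing system can fail to return. A subset $D$ of $\N=\{1,2,\ldots\}$ is a \emph{non-recurrence set} for a measure-preserving transformation $T$ of a probability space $(X,\mathcal B,m)$ if some $A\in\mathcal B$ with $m(A)>0$ satisfies $m(A\cap T^{-n}A)=0$ for all $n\in D$. Rotations of the unit circle $\T$ supply many such sets. Bergelson, del Junco, Lema\'nczyk and Rosenblatt \cite{BDLR} asked which sets can occur when $T$ is weakly mixing.

Grivaux \cite{G} obtained large classes of examples from \emph{weakly mixing linear dynamical systems}. Here $X$ is a separable infinite-dimensional complex Banach space, $m$ is a centered complex Gaussian measure on $X$ which is non-degenerate (non-empty open sets have positive measure), and $T$ is a bounded operator which preserves $m$ and is weakly mixing.

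Throughout, $(n_k)_{k\ge0}$ is a strictly increasing sequence of positive integers. It is a \emph{non-Jamison sequence} if some bounded operator $R$ on a separable complex Banach space has uncountably many eigenvalues in $\T$ and satisfies $\sup_k\|R^{n_k}\|<+\infty$. Our purpose is to give a simple proof of the main result of \cite{G}.

\begin{theorem}[{\cite[Theorem 1.1]{G}}]\label{th1}
Suppose that $n_{k+1}/n_k\to+\infty$, or more generally that $(n_k)_{k\ge0}$ is a non-Jamison sequence and $\inf_k|\lambda_0^{n_k}-1|>0$ for some $\lambda_0\in\T$. Then there is a weakly mixing linear dynamical system for which $\{n_k\}$ is a non-recurrence set.
\end{theorem}

As in \cite{G}, we find a weakly mixing operator whose powers of order $n_k$ all lie close to the identity, and multiply it by $\lambda_0$. The whole difficulty is to find this operator. The one used in \cite{G} was built by Eisner and Grivaux \cite[Section 2]{EG} as the sum of a diagonal operator and a weighted shift. Its coefficients are selected inductively, using a set which is perfect for a metric attached to $(n_k)$, and its powers are estimated entry by entry. The Gaussian measure then comes from a criterion on unimodular eigenvectors \cite{BayG,G2}. The later paper \cite{BDG} relies on the same operator. Liu \cite{Liu} has recently given a direct argument for Gaussian shifts, but under a summability assumption which can fail in the setting of Theorem~\ref{th1} (see Remark~\ref{rem-sum}).

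We use none of this, and fix the measure in advance. Take a planar Brownian path and, at the $j$-th rational time, turn the rest of the path about its current position by a small angle $2\pi\theta_j>0$. The new path is again Brownian, and depends linearly on the old one. This operator is weakly mixing because the rationals are dense. Its $n$-th power is the same operation with the angles $2\pi n\theta_j$, and so lies within $2\sum_j|e^{2i\pi n\theta_j}-1|$ of the identity. The $\theta_j$ can therefore be chosen independently of one another. The proof takes for granted only the basic properties of the Wiener measure and of the Riemann--Stieltjes integral.

Rotating the increments of Brownian motion is a classical device: see Wiener and Akutowicz \cite{WA}, and \"Ust\"unel and Zakai \cite[Section 4]{UZ}. The resulting operators are variants of those of Kalisch \cite{Kal}, which are used in \cite{EG,G} for other purposes. The step which we have not met elsewhere is the choice of an angle which increases \emph{only by jumps}. This is what makes the powers controllable in norm.

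\smallskip
The other two theorems stated in the introduction of \cite{G} also have short proofs in this setting. In the first one, a single system works for all translates.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{G}}]\label{th2}
Suppose that $n_k\mid n_{k+1}$ for all $k\ge1$. There is a weakly mixing linear dynamical system for which all the sets $\{n_k-p\,;\,k\ge0\}\cap\N$, $p\in\Z$, are non-recurrence sets.
\end{theorem}

A set $D\subseteq\N$ is \emph{$r$-Bohr} if $\inf_{n\in D}\max_{i}|z_i^n-1|=0$ for every $(z_1,\ldots,z_r)\in\T^r$.

\begin{theorem}[{\cite[Theorem 1.4]{G}}]\label{th3}
For each $r\ge1$, some $r$-Bohr set is a non-recurrence set for a weakly mixing linear dynamical system.
\end{theorem}

In all three theorems the space can be taken to be a Hilbert space, as it is in the proofs of \cite{G} (see Remark~\ref{rem-hilbert}).

Section 2 introduces the operators and extracts from the assumptions of Theorem~\ref{th1} the only property of $(n_k)$ that we need. Theorem~\ref{th1} is proved in Section 3, Theorem~\ref{th2} in Section 4, and Theorem~\ref{th3} in Section 5. We write $\e(x)=e^{2i\pi x}$.

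\section{Operators on the Wiener space and non-Jamison sequences}

The facts in this section are essentially known. We include their proofs so that the argument is complete.

\subsection{Rotations of Brownian paths}

Let $W$ be the space of continuous functions $f:[0,1]\to\C$ with $f(0)=0$, under the supremum norm. Let $m$ be the Wiener measure on $W$, that is, the law of planar Brownian motion, normalized by $\int|f(t)|^2\,dm(f)=t$. It is a non-degenerate centered complex Gaussian measure.

For a function $h:[0,1]\to\C$ of finite total variation $V(h)$ and for $f\in W$, consider the Riemann--Stieltjes integral
\begin{equation}\label{eq-def}
T_hf(t)=\int_0^t h\,df=h(t)f(t)-\int_0^t f\,dh .
\end{equation}
The same integration by parts on $[s,t]$ gives
\[
|T_hf(t)-T_hf(s)|\le\big(\|h\|_\infty+V(h)\big)\sup_{[s,t]}|f-f(s)|.
\]
Hence $T_h$ maps $W$ into $W$, and
\begin{equation}\label{eq-norm}
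\|T_h\|\le\|h\|_\infty+V(h).
\end{equation}
The map $h\mapsto T_h$ is linear and $T_1=I$. On the dense subspace of Lipschitz functions, $T_h$ multiplies the derivative by $h$. Therefore $T_gT_h=T_{gh}$.

Set $Z_h(f)=T_hf(1)$. On $(W,m)$, the Riemann sum $\sum_i h(s_i)(f(s_{i+1})-f(s_i))$ is a centered complex Gaussian variable of variance $\sum_i|h(s_i)|^2(s_{i+1}-s_i)$. Passing to the limit, $Z_h$ is a centered complex Gaussian variable with
\begin{equation}\label{eq-iso}
\int_W|Z_h|^2\,dm=\|h\|_2^2=\int_0^1|h(t)|^2\,dt .
\end{equation}

The next statement is a case of the classical criterion for weak mixing of Gaussian systems; compare \cite[Sections 3 and 4]{UZ}.

\begin{proposition}\label{prop-wm}
Let $\varphi:[0,1]\to\T$ be a function of bounded variation whose level sets have Lebesgue measure zero. Then $T_\varphi$ preserves $m$ and is weakly mixing.
\end{proposition}

\begin{proof}
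For $h$ of bounded variation, put $\Phi_h=\exp(2i\Rea Z_h)$. Then
\[
\int_W\Phi_h\,dm=e^{-\|h\|_2^2},\qquad
\Phi_h\overline{\Phi_g}=\Phi_{h-g},\qquad
\Phi_h\circ T_\varphi=\Phi_{h\varphi}.
\]
Step functions $h$ give all the characters $f\mapsto\exp(i\Rea\sum_ja_jf(s_j))$ of the finite-dimensional marginals. So the integrals of the $\Phi_h$ determine a Borel probability measure on $W$, and the $\Phi_h$ span a dense subspace of $L^2(m)$. Since $\|h\varphi\|_2=\|h\|_2$, the measure $m$ is invariant. Moreover,
\[
\int_W(\Phi_h\circ T_\varphi^n)\,\overline{\Phi_g}\,dm
=e^{-\|h\varphi^n-g\|_2^2}
=e^{2\Rea c_n}\int_W\Phi_h\,dm\int_W\overline{\Phi_g}\,dm,
\]
where $c_n=\int_0^1h\bar g\,\varphi^n\,dt$. As $\varphi(s)\ne\varphi(t)$ for almost every $(s,t)$, dominated convergence yields
\[
\frac1N\sum_{n=1}^N|c_n|^2
\le\|h\bar g\|_\infty^2\int_0^1\!\!\int_0^1
\Big|\frac1N\sum_{n=1}^N\Big(\frac{\varphi(s)}{\varphi(t)}\Big)^{n}\Big|\,ds\,dt\longrightarrow0 .
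\]
The $c_n$ are bounded, so $\frac1N\sum_{n=1}^N|e^{2\Rea c_n}-1|\to0$. This is the weak mixing condition for the pair $\Phi_h,\Phi_g$, and it extends to $L^2(m)$ by linearity and density.
\end{proof}

\subsection{Non-Jamison sequences}

We consider the following property of a set $D\subseteq\N$:
\begin{equation}\tag{P}\label{P}
\text{for each $\eta>0$ there is $\theta\in(0,\eta)$ with $|\e(n\theta)-1|<\eta$ for all $n\in D$.}
\end{equation}
The first lemma is the easy half of the characterization of Jamison sequences by Badea and Grivaux \cite{BG}; see also \cite{RR}.

\begin{lemma}\label{lem-jam}
If $(n_k)_{k\ge0}$ is a non-Jamison sequence, then $\{n_k\}$ satisfies \eqref{P}.
\end{lemma}

\begin{proof}
Let $R$ be as in the definition, and let $M$ bound $\|R^n\|$ for $n\in\{1\}\cup\{n_k\}$. By separability, there are unit eigenvectors $x,y$ of $R$, with distinct eigenvalues $\lambda,\mu\in\T$, such that $\|x-y\|<\eta/(M+1)$. Exchanging them if necessary, write $\lambda/\mu=\e(\theta)$ with $0<\theta\le\frac12$. For $n\in\{1\}\cup\{n_k\}$,
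\[
|\e(n\theta)-1|=\|(\lambda^n-\mu^n)x\|=\|(R^n-\mu^nI)(x-y)\|<\eta .
\]
In particular $\theta\le|\e(\theta)-1|<\eta$.
\end{proof}

The second lemma is the usual nested interval argument.

\begin{lemma}\label{lem-fast}
If $n_{k+1}/n_k\to+\infty$, then $\{n_k\}$ satisfies \eqref{P}, and there is $\lambda_0\in\T$ with $\inf_k|\lambda_0^{n_k}-1|>0$.
\end{lemma}

\begin{proof}
Fix $a\in\{0,\frac12\}$ and $0<\rho\le\frac18$. Take $K\ge1$ such that $n_k/n_{k+1}\le\rho$ for $k\ge K-1$. Starting from $x_{K-1}=0$, choose for each $k\ge K$ a point $x_k\in(x_{k-1},x_{k-1}+1/n_k]$ with $n_kx_k\in a+\Z$. The limit $\theta$ of $(x_k)$ satisfies $0<\theta-x_k\le2/n_{k+1}$ for $k\ge K-1$. Thus
\[
0<n_k\theta\le2\rho\quad(k<K),\qquad
\dist(n_k\theta,a+\Z)\le2\rho\quad(k\ge K).
\]
Taking $a=0$ and $\rho$ small gives \eqref{P}. Taking $a=\frac12$ and $\lambda_0=\e(\theta)$ gives $\lambda_0^{n_k}\ne1$ for $k<K$ and $\Rea\lambda_0^{n_k}\le0$ for $k\ge K$.
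\end{proof}

\section{Proof of Theorem \ref{th1}}

By Lemmas \ref{lem-jam} and \ref{lem-fast}, both assertions of Theorem~\ref{th1} follow from the next proposition.

\begin{proposition}\label{prop-main}
Let $D\subseteq\N$ satisfy \eqref{P}, and let $\lambda_0\in\T$ and $\delta\in(0,1]$ be such that $|\lambda_0^n-1|\ge\delta$ for all $n\in D$. There are a weakly mixing operator $S$ on $(W,m)$ and an open ball $U$ of $W$ such that $U\cap S^{-n}U=\varnothing$ for all $n\in D$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\delta/4$. For each $j\ge1$, let $\theta_j$ be given by \eqref{P} with $\eta=4^{-j}\varepsilon$. Enumerate the rationals of $(0,1)$ as $(t_j)_{j\ge1}$, and set
\[
\psi(t)=\e\Big(\sum_{j\,:\,t_j<t}\theta_j\Big),\qquad
S=\lambda_0T_\psi=T_{\lambda_0\psi}.
\]
The sum is a strictly increasing function of $t\in[0,1]$ with values in $[0,1)$. So $\lambda_0\psi$ is injective and of bounded variation. By Proposition~\ref{prop-wm}, $S$ preserves $m$ and is weakly mixing.

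For $s<t$ and $n\ge1$ we have
\begin{equation}\label{eq-jumps}
|\psi(t)^n-\psi(s)^n|=\Big|\prod_{j\,:\,s\le t_j<t}\e(n\theta_j)-1\Big|
\le\sum_{j\,:\,s\le t_j<t}|\e(n\theta_j)-1| .
\end{equation}
Let $n\in D$. The function $\psi^n-1$ vanishes at $0$, and by \eqref{eq-jumps} its total variation is at most $\sum_j4^{-j}\varepsilon=\varepsilon/3$. Hence \eqref{eq-norm} gives
\begin{equation}\label{eq-key}
\|S^n-\lambda_0^nI\|=\|T_{\psi^n-1}\|\le\varepsilon .
\end{equation}

We conclude as in \cite[Section 3]{G}. Let $U$ be the open ball of radius $\varepsilon$ about a unit vector $u$. If $f$ and $S^nf$ both belonged to $U$, we would have $\|f\|<2$ and
\[
\delta\le\|\lambda_0^nu-u\|
\le\|u-f\|+\|\lambda_0^nf-S^nf\|+\|S^nf-u\|
<\varepsilon+2\varepsilon+\varepsilon=\delta ,
\]
which is absurd.
\end{proof}

Since $m(U)>0$, the proof of Theorem~\ref{th1} is complete. The following remarks are not needed for it.

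\begin{remark}\label{rem-hilbert}
Every system given by Proposition~\ref{prop-wm} can be moved to a Hilbert space. Let $v(t)$ be the variation of $\varphi$ on $[0,t]$, and let $\nu$ be the finite measure $dt+dv$. By \eqref{eq-def}, $|T_\varphi f|\le|f|+\int|f|\,d\nu$. So $T_\varphi$ extends to a bounded operator on the closure $H$ of $W$ in $L^2(\nu)$. The inclusion $W\to H$ is continuous and injective, with dense range. The image of $m$ is therefore a non-degenerate Gaussian measure on $H$, for which the extension is measure-preserving and weakly mixing. A set $A\subseteq W$ witnessing non-recurrence may be taken compact, by regularity of $m$. It is then compact in $H$ and witnesses non-recurrence there.
\end{remark}

\begin{remark}\label{rem-EG}
Even the estimate \eqref{eq-key}, and with it the open ball, can be kept on a Hilbert space. Take instead $\nu=\sum_j2^{-j}\delta_{t_j}$. By \eqref{eq-def} and \eqref{eq-jumps},
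\[
|(T_\psi^n-I)f(t)|\le\sum_{j\ge1}|\e(n\theta_j)-1|\,\big(|f(t)|+|f(t_j)|\big),
\]
and $|f(t_j)|\le2^{j/2}\|f\|_{L^2(\nu)}$. As $\sum_j4^{-j}(1+2^{j/2})<1$, the operator $T_\psi$ extends boundedly to the closure $H$ of $W$ in $L^2(\nu)$, and $\|T_\psi^n-I\|\le\varepsilon$ on $H$ for all $n\in D$.

For irrational $s\in(0,1)$, approximate $\mathbf 1_{(s,1]}$ by the functions of $W$ with derivative $\eta^{-1}\mathbf 1_{[s,s+\eta]}$, $\eta\to0$. Since $\psi$ is continuous at $s$, dominated convergence gives $T_\psi\mathbf 1_{(s,1]}=\psi(s)\mathbf 1_{(s,1]}$ in $H$. So $T_\psi$ has uncountably many unimodular eigenvalues. This recovers the converse of Lemma~\ref{lem-jam}, due to \cite{BG}, together with the theorem of \cite{EG} that the operator can be found on a Hilbert space.
\end{remark}

\begin{remark}\label{rem-sum}
The criterion of \cite[Section 2.3]{Liu} requires a continuous probability measure $\sigma$ on $\T$ for which the numbers $a_k=\|z^{n_k}-1\|_{L^2(\sigma)}$ are square-summable. Following \cite[Example 4.7]{G}, let $n_{k+1}=q_kn_k+1$, and take $q_k\sim\sqrt k$. Then $n_{k+1}/n_k\to+\infty$. But $0<\|z-1\|_{L^2(\sigma)}\le a_{k+1}+q_ka_k$ for all $k$, so that $\sum_k a_k^2=+\infty$ for every continuous $\sigma$.
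\end{remark}

\section{Proof of Theorem \ref{th2}}

Assume that $n_k\mid n_{k+1}$ for $k\ge1$, so that $n_{k+1}\ge2n_k$ for these $k$. Property \eqref{P} may now fail, and we replace \eqref{eq-key} by almost everywhere convergence. The function $\psi$ comes from an infinite convolution, as in the construction of Kahane presented in \cite{EG} and used in \cite[Section 4]{G}.

\begin{lemma}\label{lem-div}
There is a function $\psi:[0,1]\to\T$ of bounded variation, with level sets of measure zero, such that $\|\psi^{n_k}-1\|_2^2\le4\pi/k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{j\ge2}\xi_j/n_j$, where the $\xi_j\in\{0,1\}$ are independent and $\mathbb P(\xi_j=1)=1/j$. Each sequence of digits has probability at most $\prod_{j\ge2}(1-1/j)=0$. Since $\sum_{l>j}1/n_l\le1/n_j$, distinct sequences give distinct values of $Y$, once the countably many sequences which are eventually equal to $1$ are discarded. So the law of $Y$ has no atoms.

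Let $\Theta:[0,1]\to[0,1]$ be a non-decreasing function with the same law as $Y$, and put $\psi=\e(\Theta)$. It has bounded variation and null level sets. As $n_k/n_j$ is an integer for $2\le j\le k$,
\[
\|\psi^{n_k}-1\|_2^2\le2\,\mathbb E\,|\e(n_kY)-1|
\le4\pi\sum_{j>k}\frac{n_k}{j\,n_j}\le\frac{4\pi}{k}.\qedhere
\]
\end{proof}

\begin{fact}\label{fact-root}
There is $\lambda_0\in\T$ such that $\Rea\lambda_0^{n_k}\le0$ for all $k\ge1$.
\end{fact}

\begin{proof}
For $q\ge2$, each point of $\T$ has a $q$-th root with non-positive real part. Given $N$, start from $z_N=-1$, and for $k=N-1,\ldots,1$ let $z_k$ be such a root of order $n_{k+1}/n_k$ of $z_{k+1}$. Any $n_1$-th root of $z_1$ satisfies the first $N$ conditions. The conclusion follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\psi$ and $\lambda_0$ be given by Lemma~\ref{lem-div} and Fact~\ref{fact-root}. The operator $S=T_{\lambda_0\psi}$ is weakly mixing by Proposition~\ref{prop-wm}. Write $X_n=Z_{\psi^n}$ for $n\in\Z$, so that $X_0\circ S^n=\lambda_0^nX_n$. For $n\ne0$, the functions $1$ and $\psi^n$ are linearly independent in $L^2[0,1]$. By \eqref{eq-iso}, the Gaussian vector $(X_0,X_n)$ then has a density on $\C^2$, and so
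\begin{equation}\label{eq-mod}
|X_n|\ne|X_0|\quad\text{a.e., for every }n\ne0.
\end{equation}

Fix $p\in\Z$. The Gaussian variable $X_{n_k-p}-X_{-p}$ has variance at most $4\pi/k$, hence fourth moment $O(k^{-2})$. Thus $\sum_k|X_{n_k-p}-X_{-p}|^4$ is integrable, and $X_{n_k-p}\to X_{-p}$ a.e.

Consider $d_n=|X_0\circ S^n-X_0|$, which by \eqref{eq-mod} is a.e.\ positive for each $n\ge1$. If $p\ne0$, then
\[
d_{n_k-p}\ge\big||X_{n_k-p}|-|X_0|\big|\longrightarrow\big||X_{-p}|-|X_0|\big|>0\quad\text{a.e.}
\]
If $p=0$, then $|\lambda_0^{n_k}-1|\ge1$ for $k\ge1$ gives
\[
d_{n_k}\ge|X_0|-|X_{n_k}-X_0|\longrightarrow|X_0|>0\quad\text{a.e.}
\]
In both cases, $d=\inf_{n\in D}d_n$ is a.e.\ positive, where $D=\{n_k-p\,;\,k\ge0\}\cap\N$. Choose $\eta>0$, and then a disc $\Delta\subseteq\C$ of diameter $\eta$, such that $A=\{d>\eta\}\cap\{X_0\in\Delta\}$ has positive measure. For $f\in A$ and $n\in D$ we have $X_0(S^nf)\notin\Delta$. Hence $A\cap S^{-n}A=\varnothing$.
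\end{proof}

\section{Proof of Theorem \ref{th3}}

As in \cite[Section 5]{G}, the set will be a union of finite blocks of multiples of rapidly growing integers. Instead of the explicit blocks of \cite{GR} used there, we extract blocks by compactness from an $r$-Bohr set which is not $(r+1)$-Bohr. Sets of this kind are due to Katznelson \cite{K}.

Fix $\lambda=(\lambda_0,\ldots,\lambda_r)\in\T^{r+1}$ with multiplicatively independent coordinates, and let
\[
E=\{n\in\N\,;\,\max_i|\lambda_i^n-1|>1\}.
\]

\begin{lemma}\label{lem-bohr}
For all $q\in\N$ and $\varepsilon>0$, there is a finite set $F\subseteq E\cap q\N$ such that $\min_{n\in F}\max_i|z_i^n-1|<\varepsilon$ for every $z\in\T^r$.
\end{lemma}

\begin{proof}
By compactness of $\T^r$, it is enough to find one suitable $n\in E\cap q\N$ for each $z$. The closure $G$ of $\{(\lambda^n,z^n)\,;\,n\in q\N\}$ is a compact subgroup of $\T^{r+1}\times\T^r$. By Kronecker's theorem it projects onto $\T^{r+1}$, so its dimension exceeds $r$, and its projection to $\T^r$ is not injective. Thus $G$ contains a point $(x,1)$ with $x\ne1$. After replacing $x$ by one of its powers, we have $|x_i-1|>1$ for some $i$. Any $n\in q\N$ with $(\lambda^n,z^n)$ close enough to $(x,1)$ is suitable.
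\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $q_1=1$. Given $q_N$, let $F_N$ be provided by Lemma~\ref{lem-bohr} for $q=q_N$ and $\varepsilon=1/N$, and put $q_{N+1}=Nq_N\max(F_1\cup\cdots\cup F_N)$. The set $D=\bigcup_NF_N$ is $r$-Bohr. It also satisfies \eqref{P}. Indeed, for $\theta=1/q_{N+1}\le1/N$, the number $n\theta$ lies in $(0,1/N]$ when $n\in F_1\cup\cdots\cup F_N$, and is an integer for every other $n\in D$.

Since $D\subseteq E$, the sets $D_i=\{n\in D\,;\,|\lambda_i^n-1|>1\}$, $0\le i\le r$, cover $D$. Proposition~\ref{prop-main} gives an operator $S_i$ and a ball $U_i$ for each $D_i$. The product $S_0\times\cdots\times S_r$ is weakly mixing for the non-degenerate Gaussian measure $m^{\otimes(r+1)}$ on $W^{r+1}$, and no point of $U_0\times\cdots\times U_r$ returns to this set at a time belonging to $D$.
\end{proof}

\end{document}
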